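\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Adaptive Online Reinforcement Learning with Only Realizability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online reinforcement learning when the learner is only given a class $\cF$ that contains the optimal action-value function. Under pushforward coverability, the known polynomial guarantees require either resets to previously visited states or a further representation condition, such as Bellman completeness. We prove that neither is needed. An $\varepsilon$-optimal policy can be learned from ordinary episodes, and their number is polynomial in the horizon, the number of actions, the coverability constant and $\log|\cF|$. It grows as $\varepsilon^{-2-o(1)}$, and the exponent $2$ is optimal.

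The procedure relies on empirical Bellman risks indexed by a nuisance parameter, the length of a window of reweighted actions. Their bias and their variance vary geometrically with this length, in opposite directions. Comparing empirical risks at all lengths, in the manner of Lepski, achieves the best trade-off without knowledge of the dynamics. As a consequence, exogenous block MDPs with stochastic latent dynamics and weakly correlated noise are learnable without a simulator.
\end{abstract}

{\small\paragraph{Keywords:} Adaptivity, coverability, empirical risk comparison, realizability, reinforcement learning.}

\section{Introduction}

\paragraph{Motivation.}
In supervised learning, it is enough that the target belongs to a small class. The corresponding hypothesis in reinforcement learning is \emph{realizability}: the optimal action-value function $Q^*$ belongs to a known class $\cF$. On its own it does not give polynomial sample complexity, even for linear classes \citep{WAS21}, so the dynamics must be restricted as well. Low Bellman rank is one sufficient restriction \citep{JKALS17,DKLLMSW21}. \citet{XFBJK23} proposed another, \emph{coverability}, which asks that a single unknown distribution dominates the state distributions of all policies. Their guarantee needs \emph{Bellman completeness}, that is, stability of $\cF$ under the Bellman operator. This is a strong requirement, which can be destroyed by adding one function to $\cF$. \citet{AFJSX24} replace it by a second class that models density ratios.

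\paragraph{Realizability alone.}
\citet{MFR24} removed these extra conditions by giving the learner more power: it may \emph{reset} the system to any state it has already seen. With resets, coverability and realizability suffice, with a number of samples of order $\varepsilon^{-4}$. The same authors study \emph{pushforward coverability}, under which a single unknown distribution dominates all the one-step transition laws. This condition covers block MDPs corrupted by weakly correlated exogenous noise, and they use it to design oracle-efficient algorithms, again with resets. Whether realizability suffices without resets was left open. To our knowledge it has remained so under both notions of coverability.

The neighbouring results do not answer the question. For batch data, \citet{XJ21} show that realizability suffices when the \emph{sampling distribution} dominates the transition laws, a condition due to \citet{M03}. Weaker forms of coverage lead to impossibility results \citep{FKSX22,JRSW24,LSW26}. An online learner cannot in general sample from a dominating distribution, because it may charge states that every policy reaches with tiny probability. \citet{AFJKM24} treat pushforward coverability online, but for a latent model taken from a known class. \citet{Li26} considers realizable policy classes, with resets to an exploratory distribution.

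We settle the question under pushforward coverability, and in fact under a weaker $L_2$ version of it. With horizon $H$, $A$ actions and coverability constant $C$, we find an $\varepsilon$-optimal policy with probability $1-\alpha$ from
\begin{equation}\label{eq:main}
\widetilde O\left(\frac{A^5C^3H^6\log(|\cF|/\alpha)}{\varepsilon^2}\,
\exp\Big(5\sqrt{\log(25A)\log(4H\sqrt C/\varepsilon)}\Big)\right)
\end{equation}
episodes. Here and below, $\widetilde O$ hides universal constants and logarithmic factors. For this class of problems, the dependence on $\varepsilon$ is also better than that of the results with resets quoted above. Ordinary coverability is not covered by our theorems.

\paragraph{Comparison of empirical risks.}
For the adaptive result of Section~\ref{sec:erc}, we use a variant of the ERC (Empirical Risk Comparison) rule of \citet{CL13}, a version of the principle of \citet{L90} for empirical risks that themselves depend on a bandwidth. A candidate is accepted if, at every bandwidth of smaller bias, its empirical risk exceeds the minimum by at most a variance threshold. Here the risk of $f\in\cF$ is its Bellman error along its own greedy policy. We can only estimate it from episodes of other policies, by reweighting their last actions. The length $k$ of the reweighted window acts as the bandwidth. The main step is the construction of weights whose bias \emph{contracts at each step of the window}, although the dynamics need not mix.

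Several ingredients are borrowed. Optimistic elimination by average Bellman errors is due to \citet{JKALS17}, and log-determinant counting is used in this context by \citet{DKLLMSW21}. Our case $k=1$ can be read as an information gain bound in the framework of the latter paper. \citet{AFJKM24} observed that pushforward coverable kernels are approximately of low rank. Differences of squared Bellman losses go back to \citet{ASM08}, and test functions for Bellman residuals are studied by \citet{ZW22}. Windows of random actions appear in \citet{EJKM22}. Lepski's method has been used for off-policy evaluation by \citet{SSK20}, and by \citet{HW23} to choose the length of an importance weighting window.

\paragraph{Outline.}
Section~\ref{sec:model} describes the problem and the empirical risks. Section~\ref{sec:rates} gives the sample complexity for a fixed window. Section~\ref{sec:erc} treats all windows at once by ERC. Section~\ref{sec:examples} contains examples and Section~\ref{sec:conclusion} lists what remains open. The proofs are in Sections~\ref{sec:proofs} and~\ref{sec:appendix}.

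\section{Online Learning with Only Realizability}\label{sec:model}

\subsection{The problem}
Let $\cS_1,\dots,\cS_H$ be disjoint measurable state spaces and $\cA$ a set of $A\ge2$ actions. An episode starts at a state $s_1$ drawn from an unknown law $\mu_1$. At step $h$ the learner chooses $a_h\in\cA$, receives $r_h$ and moves to $s_{h+1}$. Given the past, the law of $(r_h,s_{h+1})$ depends only on $(s_h,a_h)$, and $P_h(\cdot|s,a)$ denotes the law of $s_{h+1}$. Rewards are nonnegative and their sum is at most $1$.

We write $\E^\pi$ for the expectation under a policy $\pi$, $J(\pi)=\E^\pi\sum_hr_h$ for its value, and $J^*$ for the optimal value. The learner plays $n$ complete episodes and returns a policy $\hat\pi$, whose \emph{excess risk} is $J^*-J(\hat\pi)$.

The learner knows a finite class $\cF$ of measurable functions from $(\cup_h\cS_h)\times\cA$ to $[0,1]$. For $f\in\cF$, let $V_f(s)=\max_af(s,a)$, with $V_f(s_{H+1})=0$. Let $\pi_f$ be the greedy policy of $f$, with ties broken in a fixed order. The Bellman residual of $f$ at step $h$ is
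\[
e_h^f=f(s_h,a_h)-r_h-V_f(s_{h+1})\in[-2,1].
\]
The residuals telescope along $\pi_f$:
\begin{equation}\label{eq:telescope}
\E V_f(s_1)-J(\pi_f)=\sum_{h=1}^H\E^{\pi_f}e_h^f .
\end{equation}
It is therefore enough to find an $f$ with $\E V_f(s_1)$ at least close to $J^*$ and with a small right-hand side in \eqref{eq:telescope}.

\subsection{The windowed empirical risks}
Fix a number of rounds $I\ge2$, a batch size $m\ge1$ and a confidence level $\alpha\in(0,1)$. Episodes are collected in batches of size $m$.
\begin{itemize}
\item In batch $0$, all actions are uniformly random. Its \emph{switching time} is $1$.
\item In round $j\le I$ the learner selects some $f_j\in\cF$ and plays the batches $(j,t)$ for $t=2,\dots,H+1$. In batch $(j,t)$, it follows $\pi_{f_j}$ at steps $1,\dots,t-1$ and acts uniformly at random from step $t$ on. The switching time is $t$.
\end{itemize}
The total number of episodes is $n=m(1+IH)$. For every integer $k\ge1$, we set
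\begin{equation}\label{eq:constants}
B_k=5^kA^{(k+1)/2},\qquad L_k=I\log|\cF|+2kI^2\log(2n)+\log(1/\alpha),\qquad \theta_k=\frac1{B_k}\sqrt{\frac{L_k}m}.
\end{equation}

A \emph{weight at step $t$} is a family $\omega=(\omega_\beta)$ indexed by the batches $\beta$. Each $\omega_\beta$ is a bounded measurable function of $(s_1,a_1,\dots,s_{t-1},a_{t-1})$, and $\omega_\beta=0$ if the switching time of $\beta$ exceeds $t$. On an episode of batch $\beta$, the symbol $\omega$ stands for $\omega_\beta$. Let $\one_\beta$ be the weight equal to $1$ on batch $\beta$ and to $0$ on the others. Importance weighting of one action turns a weight at step $t$ into a weight at step $t+1$:
\[
\Gamma_t^f\omega=A\,\one\{a_t=\pi_f(s_t)\}\,\omega .
\]

Consider now a round $i$, a step $h$, a window $k$ and a candidate $f$. The functions $f_1,\dots,f_{i-1}$ have already been selected, and we write $f_i=f$ in this definition. Let $l=\max(1,h-k)$ and $\cG=n^{-2}\mathbb Z\cap[-1,1]$. Take an array $c$ of coefficients $c_t^{j,j'}\in\cG$, indexed by $l<t\le h$ and $1\le j'<j\le i$. For $j\le i$, start from $\omega_l^j=\one_0$ if $l=1$ and from $\omega_l^j=0$ otherwise. For $t=l,\dots,h-1$, put
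\begin{equation}\label{eq:recursion}
\psi_{t+1}^j=\one_{(j,t+1)}-\Gamma_t^{f_j}\omega_t^j,\qquad\qquad
\omega_{t+1}^j=\Gamma_t^{f_j}\omega_t^j+\sum_{j'<j}c_{t+1}^{j,j'}\,\psi_{t+1}^{j'} .
\end{equation}
The weight $\omega_t^j$ is meant to imitate the law of $s_t$ under $\pi_{f_j}$. By induction, it involves only batch $0$ and the batches of rounds before $j$. The \emph{innovation} $\psi_{t+1}^j$ is the error of this imitation one step later, and it becomes available once round $j$ has been played. Thus \eqref{eq:recursion} corrects the current error by a combination of earlier errors.

Finally, define
\begin{equation}\label{eq:Omega}
\Omega=\Gamma_h^f\omega_h^i,\qquad w=\max\big(-1,\min(1,\theta_k\Omega)\big).
\end{equation}
Let $\cW_{i,h}^k(f)$ be the set of all the corrections $w$ obtained as $c$ varies. The empirical risk of the corrected prediction $f-w$, against the Bellman target of $f$, is
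\[
R_{i,h}(f,w)=\frac1m\sum\big(e_h^f-w\big)^2,
\]
where the sum runs over the episodes played before round $i$. The empirical excess risk of $f$ at window $k$ and its threshold are
\begin{equation}\label{eq:Delta}
\Delta_i^k(f)=\max_{h\le H}\Big\{R_{i,h}(f,0)-\min_{w\in\cW_{i,h}^k(f)}R_{i,h}(f,w)\Big\},\qquad \delta_k=\frac{8L_k}m .
\end{equation}

Let $\hat V(f)$ be the average of $V_f(s_1)$ over batch $0$. Given a set of windows $\Lambda\subset\{1,2,\dots\}$, round $i$ selects
\begin{equation}\label{eq:rule}
f_i\in\arg\max\big\{\hat V(f):\ f\in\cF,\ \Delta_i^k(f)\le\delta_k\ \text{ for all }k\in\Lambda\big\},
\end{equation}
or an arbitrary element of $\cF$ if this set is empty. Batch $(i,H+1)$ follows $\pi_{f_i}$ throughout. The output $\hat\pi_\Lambda$ is the policy $\pi_{f_i}$, $i\le I$, with the largest average total reward on that batch.

\section{Nearly Parametric Rates}\label{sec:rates}

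\subsection{Main assumptions}
The first assumption is the only one on $\cF$. It holds when $Q^*\in\cF$. The small tolerance allows an infinite class to be replaced by a finite net.

\medskip\noindent\textbf{Realizability Assumption RA.} There is $g\in\cF$ with $\|g-Q^*\|_\infty\le n^{-1/2}$.

\medskip\noindent The second assumption is the only one on the dynamics.

\medskip\noindent\textbf{Coverability Assumption CA$(C)$.} There are probability measures $\mu_2,\dots,\mu_H$ such that, for all $h<H$ and all $(s,a)\in\cS_h\times\cA$, the law $P_h(\cdot|s,a)$ has a jointly measurable density $p_h(\cdot|s,a)$ with respect to $\mu_{h+1}$, and
\[
\int p_h(s'|s,a)^2\,\mu_{h+1}(ds')\le C .
\]

The learner does not know the measures $\mu_h$ and cannot sample from them. We take $C\geq1$, which is automatic when $H\ge2$. Pushforward coverability with constant $C$, as in \citet{MFR24}, is the condition $p_h\le C$. It implies \textbf{CA}$(C)$, since $\int p_h^2\,d\mu_{h+1}\le C\int p_h\,d\mu_{h+1}=C$.

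Under \textbf{CA}$(C)$, the transition operator
\[
(K_hy)(s')=\sum_{a\in\cA}\int p_h(s'|s,a)\,y(s,a)\,\mu_h(ds)
\]
maps $L_2(\mu_h\otimes\text{counting measure})$ into $L_2(\mu_{h+1})$, and its squared Hilbert--Schmidt norm is at most $AC$. Let $\sigma_1(K_h)\ge\sigma_2(K_h)\ge\dots$ be its singular values. For integers $d\ge0$, we define
\[
\kappa_d=\max_{h<H}\sum_{q>d}\sigma_q(K_h)^2\le AC,
\]
with $\kappa_d=0$ if $H=1$. The decay of $\kappa_d$ plays the role of a smoothness index. No decay is assumed in this section.

\subsection{A first excess risk bound}

\begin{theorem}\label{thm:fixed}
Let $k\ge1$ and $\varepsilon\in(0,1)$. Take
\[
I=\Big\lceil52\,kHAC\,\big(4H\sqrt C/\varepsilon\big)^{2/k}\Big\rceil,
\]
and let $m$ be the smallest positive integer such that $m\ge484H^2B_k^2L_k/\varepsilon^2$. Under \emph{\textbf{RA}} and \emph{\textbf{CA}}$(C)$, with probability at least $1-\alpha$,
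\[
J^*-J(\hat\pi_{\{k\}})\le\varepsilon .
\]
The number of episodes satisfies $n\le2000\,IH^3B_k^2L_k/\varepsilon^2$.
\end{theorem}

\begin{corollary}\label{cor}
For $k=6$, the number of episodes is $\widetilde O\big(A^{10}C^{7/2}H^7\log(|\cF|/\alpha)\,\varepsilon^{-3}\big)$. For
\[
k=\Big\lceil\sqrt{6\log(4H\sqrt C/\varepsilon)/\log(25A)}\Big\rceil,
\]
it is bounded by \eqref{eq:main}.
\end{corollary}

The first bound is polynomial in all the parameters, and the second is $\varepsilon^{-2-o(1)}$ as $\varepsilon\to0$. The exponent $2$ cannot be lowered. Indeed, a two-armed Bernoulli bandit satisfies our assumptions with $H=1$ and $|\cF|=2$, and it already requires of order $\varepsilon^{-2}$ samples \citep{MT04}.

The role of the window can be explained as follows. Since $K_h$ is Hilbert--Schmidt, about $AC/\tau^2$ earlier policies suffice to imitate a new one with relative error $\tau$. With one step we must take $\tau$ of order $\varepsilon$, and run about $\varepsilon^{-2}$ policies for $\varepsilon^{-2}$ episodes each. The recursion \eqref{eq:recursion} applies the same approximation to the \emph{error} of the previous step. Over $k$ steps the relative errors multiply, whereas the numbers of policies only add. We can then take $\tau$ of order $\varepsilon^{1/k}$, at the cost of a factor $25A$ in variance per step.

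\section{Window Selection}\label{sec:erc}

For a given design $(I,m)$, the best window depends on $C$ and on the sequence $(\kappa_d)$, which are unknown. The same episodes serve all windows, so the comparisons \eqref{eq:Delta} can be imposed together. We call ERC the rule \eqref{eq:rule} with $\Lambda=\{1,2,\dots\}$, and we denote its output by $\hat\pi$. Only finitely many comparisons are active, because $\Delta_i^k\le4n/m$ while $\delta_k\to\infty$.

\begin{theorem}\label{thm:erc}
Assume \emph{\textbf{RA}} and \emph{\textbf{CA}}$(C)$, and let $I\ge2$ and $m\ge1$ be arbitrary. With probability at least $1-\alpha$,
\[
J^*-J(\hat\pi)\le\inf_{k,d}\left\{2H\sqrt C\,\Big(\max\Big\{\frac{52\,kH\kappa_d}{I},\frac{4AC}{n^2}\Big\}\Big)^{k/2}+11HB_k\sqrt{\frac{L_k}m}\right\},
\]
where the infimum is over the integers $k\ge1$ and $d\ge0$ such that $36\,kHd\log n\le I$.
\end{theorem}

The first term is a bias and the second a stochastic error. The choice $d=0$ is always allowed, and gives the bound of Theorem~\ref{thm:fixed} for all windows at once. If instead $\kappa_d=0$ for some $d$ and $I$ is of order $Hd\log n$, the window $k=1$ gives the rate $n^{-1/2}$ up to logarithms. The rule does not need to know which situation holds.

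There are two differences with the rule of \citet{CL13}. First, we intersect the acceptance regions, as in the intersection of confidence intervals of \citet{K99}, and we keep the most optimistic candidate, because the selected function must also drive exploration. Second, the threshold $\delta_k$ involves no unknown margin constant. The reason is that the term $w^2$ in
\[
(e_h^f)^2-(e_h^f-w)^2=2we_h^f-w^2
\]
absorbs the fluctuations of the term $2we_h^f$, whatever the law of $w$.

The number of rounds need not be tuned to $C$ either. Given a budget of $N$ episodes, let $q=\lfloor\log_2N\rfloor$ and split the budget into $2q$ equal parts. Use one part to run ERC at level $\alpha/(2q)$ for each $I\in\{2,4,\dots,2^q\}$ that allows $m\ge1$. Use the other parts to evaluate the returned policies, and keep the best. One of the runs has $I$ within a factor $2$ above the value in Theorem~\ref{thm:fixed}, and the last comparison costs $O(\sqrt{q\log(2q/\alpha)/N})$ by Hoeffding's inequality. If \textbf{RA} holds for the budget $N$, the bounds of Corollary~\ref{cor} therefore remain valid, up to logarithmic factors, without knowledge of $C$.

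\section{Examples}\label{sec:examples}

\paragraph{Example 1: Exogenous block MDPs \citep{EMKAL22}.}
The observed state $s_h$ is emitted from a pair $(z_h,\xi_h)$ and determines it. The endogenous part $z_h$ takes $S$ values and follows a controlled Markov chain. It alone determines the rewards, together with the action. The noise $\xi_h$ follows an independent, uncontrolled Markov chain on an arbitrary space. The map $s_h\mapsto z_h$ belongs to a known finite class $\Phi$.

Call the noise \emph{weakly correlated} if its transition laws have densities with respect to fixed probability measures $\lambda_{h+1}$, with second moments at most $C_{\rm exo}$. This includes the case of densities bounded by $C_{\rm exo}$, which \citet{MFR24} treat with resets. The online guarantee of \citet{EMKAL22} allows any noise but needs nearly deterministic endogenous dynamics.

Let $\mu_{h+1}$ be the law of an observation emitted from a uniform $z$ and an independent $\xi\sim\lambda_{h+1}$. The transition density of the pair $(z,\xi)$ with respect to this product law has second moment at most $SC_{\rm exo}$. By Jensen's inequality, emission does not increase this moment, so \textbf{CA}$(SC_{\rm exo})$ holds. Moreover, $Q^*$ is a function of $(h,z_h,a)$. Composing $\Phi$ with all tables valued in a grid of mesh $n^{-1/2}$ gives a class that satisfies \textbf{RA}, with $\log|\cF|\le\log|\Phi|+SAH\log(2n)$. By Corollary~\ref{cor}, such models are learnable online, for arbitrary stochastic endogenous dynamics, from
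\[
\mathrm{poly}\big(S,A,H,C_{\rm exo},\log(|\Phi|/\alpha)\big)\,\varepsilon^{-2-o(1)}
\]
episodes. This bound does not depend on the size of the noise space.

\paragraph{Example 2: Nonlinear dynamics with Gaussian noise.}
Suppose that $s_{h+1}=F_h(s_h,a_h)+\sigma Z_h$ in a Euclidean space, where $Z_h$ is standard Gaussian and $F_h$ is an arbitrary measurable map with $\|F_h\|\le R$. Taking for $\mu_{h+1}$ the law of $\sigma Z_h$ gives \textbf{CA}$(e^{R^2/\sigma^2})$. The resulting bound does not involve the dimension, and needs no model or smoothness assumption for $F_h$.

\paragraph{Example 3: Latent variable models.}
Suppose that every $P_h(\cdot|s,a)$ is a mixture of the same $d$ unknown laws. Their average gives \textbf{CA}$(d)$ and $\kappa_d=0$. Here Theorem~\ref{thm:erc} yields the rate $n^{-1/2}$ up to logarithms. This rate is known from \citet{JKALS17}, and the example only shows that ERC recovers it with the shortest window.

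\section{Conclusion}\label{sec:conclusion}
Under pushforward coverability, realizability of $Q^*$ suffices for online learning, and the optimal exponent of $1/\varepsilon$ is $2$. Resets, Bellman completeness and models of density ratios can all be dispensed with.

Three questions remain. We do not know whether the exponential factor in \eqref{eq:main} is necessary, and we have not optimized the powers of $A$, $C$ and $H$. The rule enumerates $\cF$ and the coefficient arrays, so the result is statistical and not computational. Finally, under ordinary coverability, or with strongly correlated exogenous noise, the operators $K_h$ need not be compact. Our bias contraction then fails, and we have no answer in that case.

\section{Proofs}\label{sec:proofs}

\subsection{Basic results}
For a fixed sequence $f_1,f_2,\dots$, let $\E_\beta$ be the expectation for one episode of batch $\beta$. For a weight $\omega$ and a bounded function $Z$ of the episode, put
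\[
\langle\omega,Z\rangle=\sum_\beta\E_\beta[\omega_\beta Z],\qquad\|\omega\|^2=\sum_\beta\E_\beta[\omega_\beta^2].
\]
The second formula defines a Hilbert norm. A weight $\omega$ at step $t$ defines a signed measure $\nu(\omega)$ on $\cS_t$ by $\int\varphi\,d\nu(\omega)=\langle\omega,\varphi(s_t)\rangle$. We write $\nu_t^j$ for the law of $s_t$ under $\pi_{f_j}$, so that $\nu(\one_{(j,t)})=\nu_t^j$ and $\nu(\one_0)=\mu_1$.

\begin{proposition}[Bias control]\label{prop:bias}
Assume \emph{\textbf{CA}}$(C)$. Let $k\ge1$, $d\ge0$ and $\tau>0$ satisfy
\begin{equation}\label{eq:tau}
36\,kHd\log n\le I,\qquad \tau^2\ge\max\{13\,kH\kappa_d/I,\ AC/n^2\}.
\end{equation}
For every sequence $f_1,\dots,f_I$ in $\cF$, there is an index $i\le I$ with the following property. For each $h\le H$, there is an array $c$ for which the weight $\Omega$ in \eqref{eq:Omega}, with $f=f_i$, satisfies
\[
\|\Omega\|\le B_k,\qquad\Big|\E^{\pi_{f_i}}e_h^{f_i}-\langle\Omega,e_h^{f_i}\rangle\Big|\le2\sqrt C\,(2\tau)^k .
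\]
\end{proposition}

\begin{proof}
Fix $h$ and let $l=\max(1,h-k)$. We choose the coefficients of \eqref{eq:recursion} for all $j\le I$ at once. This is legitimate because $\omega_h^i$ depends only on the coefficients with $j\le i$.

\smallskip\noindent\emph{The case $l=1$.} Take $c=0$. By Lemma~\ref{lem:weights}, $\nu(\omega_h^j)=\nu_h^j$ and $\|\omega_h^j\|=A^{(h-1)/2}\le(5\sqrt A)^k$ for every $j$. We set $G_h=\{1,\dots,I\}$.

\smallskip\noindent\emph{The case $l=h-k\ge2$.} Put
\[
\eta_t=\sqrt C\,(2\tau)^{t-l},\qquad b_t=(5\sqrt A)^{t-l}-1,\qquad D=18d\log n+6\kappa_d/\tau^2 .
\]
We construct sets $\{1,\dots,I\}=G_l\supset\dots\supset G_h$ with $|G_t\setminus G_{t+1}|\le D$, such that the following holds for every $j\in G_t$:
\begin{equation}\label{eq:induction}
\nu_t^j-\nu(\omega_t^j)\text{ has a $\mu_t$-density }\rho_t^j\text{ with }\|\rho_t^j\|_{L_2(\mu_t)}\le\eta_t,\qquad\text{and}\qquad\|\omega_t^j\|\le b_t .
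\end{equation}
For $t=l$ we have $\omega_l^j=0$. The law $\nu_l^j$ is a mixture of the laws $P_{l-1}(\cdot|s,a)$, so its density has norm at most $\sqrt C$. Hence \eqref{eq:induction} holds at $t=l$.

Suppose that it holds at some $t<h$. For $j\in G_t$, define
\[
y_j(s,a)=\eta_t^{-1}\rho_t^j(s)\,\one\{a=\pi_{f_j}(s)\},\qquad v_j=\frac{\psi_{t+1}^j}{1+\sqrt A\,b_t}.
\]
Then $\|y_j\|\le1$, and Lemma~\ref{lem:weights} gives $\|v_j\|\le1$. The same lemma shows that
\[
\nu(\psi_{t+1}^j)=\nu_{t+1}^j-\nu(\Gamma_t^{f_j}\omega_t^j)=\int P_t\big(\cdot|s,\pi_{f_j}(s)\big)\,\rho_t^j(s)\,\mu_t(ds),
\]
so $\nu(\psi_{t+1}^j)$ has density $\eta_tK_ty_j$.

Apply Lemma~\ref{lem:regression} to $K_t$ and $(y_j,v_j)_{j\in G_t}$. Let $G_{t+1}$ be the set of indices for which it provides coefficients, so that $|G_t\setminus G_{t+1}|\le D$. Use these coefficients as $c_{t+1}^{j,j'}$, for $j\in G_{t+1}$ and $j'\in G_t$ with $j'<j$, and set all the others to $0$. For $j\in G_{t+1}$, the recursion \eqref{eq:recursion} gives
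\[
\nu_{t+1}^j-\nu(\omega_{t+1}^j)=\nu(\psi_{t+1}^j)-\sum_{j'<j}c_{t+1}^{j,j'}\,\nu(\psi_{t+1}^{j'}).
\]
This measure has density $\eta_tK_t\big(y_j-\sum_{j'}c_{t+1}^{j,j'}y_{j'}\big)$, whose norm is at most $2\tau\eta_t=\eta_{t+1}$. In addition,
\[
\|\omega_{t+1}^j\|\le\sqrt A\,b_t+4(1+\sqrt A\,b_t)\le5\sqrt A\,(b_t+1)-1=b_{t+1}.
\]
This proves \eqref{eq:induction} at $t+1$.

\smallskip\noindent\emph{Choice of $i$.} For each $h$, the construction discards at most $kD$ indices. By \eqref{eq:tau}, the total over all $h$ is at most
\[
HkD\le I/2+6I/13<I .
\]
Hence some index $i$ belongs to the final set of every one of the $H$ constructions. For this $i$ and any $h$, we have $\|\Omega\|=\sqrt A\,\|\omega_h^i\|\le B_k$. Let $\bar e(s)=\E[e_h^{f_i}\mid s_h=s,\,a_h=\pi_{f_i}(s)]$, so that $|\bar e|\le2$. By Lemma~\ref{lem:weights},
\[
\E^{\pi_{f_i}}e_h^{f_i}-\langle\Omega,e_h^{f_i}\rangle=\int\bar e\ d\big(\nu_h^i-\nu(\omega_h^i)\big).
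\]
This is $0$ when $l=1$. Otherwise its absolute value is at most $2\eta_h=2\sqrt C(2\tau)^k$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}[Variance control]\label{prop:variance}
Assume \emph{\textbf{RA}}, and let the $f_j$ be selected by any adaptive rule. With probability at least $1-\alpha$, the following hold for all $k\ge1$, $i\le I$ and $f\in\cF$.
\begin{enumerate}
\item[(i)] The function $g$ of \emph{\textbf{RA}} satisfies $\Delta_i^k(g)\le\delta_k$.
\item[(ii)] If $\Delta_i^k(f)\le\delta_k$, then for every $h$, every weight $\Omega$ in \eqref{eq:Omega} with $\|\Omega\|\le B_k$ satisfies
\[
\langle\Omega,e_h^f\rangle\le10B_k\sqrt{L_k/m}.
\]
\item[(iii)] We have $|\hat V(f)-\E V_f(s_1)|\le\sqrt{L_1/m}$. The average total reward in batch $(i,H+1)$ is within $\sqrt{L_1/m}$ of $J(\pi_{f_i})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may suppose that an independent batch is drawn in advance for every triple $(j,t,f')$ with $f'\in\cF$, and that round $j$ reveals those with $f'=f_j$. It is then enough to prove the claims simultaneously for all deterministic sequences. Fix $k$, $i$, $h$, a sequence $(f_1,\dots,f_{i-1},f)$ and an array $c$. The episodes are now independent. For each of them, let $X=2we_h^f-w^2$, so that
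\[
m\big\{R_{i,h}(f,0)-R_{i,h}(f,w)\big\}=\sum X .
\]

\smallskip\noindent\emph{Upper deviation for $f=g$.} Condition on the episode up to $(s_h,a_h)$. Then $w$ is fixed and $e_h^g$ lies in an interval of length $2$. By the Bellman equation for $Q^*$ and \textbf{RA}, its conditional mean $b$ satisfies $|b|\le2n^{-1/2}$. Hoeffding's lemma bounds the conditional expectation of $e^{X/4}$ by
\[
\exp\Big(\frac{wb}2+\frac{w^2}8-\frac{w^2}4\Big)\le e^{b^2/2}\le e^{2/n}.
\]
There are at most $n$ episodes and $L_k\ge2$. By Markov's inequality,
\begin{equation}\label{eq:upper}
\mathbb P\Big(\sum X>8L_k\Big)\le e^{2-2L_k}\le e^{-L_k}.
\end{equation}

\smallskip\noindent\emph{Lower deviation for any $f$.} We have $|X|\le5|w|\le5$, and $e^x\le1+x+x^2$ for $x\le1$. Hence $\E e^{-X/5}\le\exp(-\E X/5+\E w^2)$. With probability at least $1-e^{-L_k}$, it follows that
\[
\frac1m\sum X\ge\sum_\beta\E_\beta\big[2we_h^f-6w^2\big]-\frac{5L_k}m .
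\]
Since $(|x|-1)_+\le x^2/4$, we have $|w-\theta_k\Omega|\le\theta_k^2\Omega^2/4$. We also have $w^2\le\theta_k^2\Omega^2$ and $|e_h^f|\le2$. Therefore, on the same event,
\begin{equation}\label{eq:lower}
\frac1m\sum X\ge2\theta_k\langle\Omega,e_h^f\rangle-7\theta_k^2\|\Omega\|^2-\frac{5L_k}m .
\end{equation}
If $\Delta_i^k(f)\le\delta_k$ and $\|\Omega\|\le B_k$, this yields
\[
2\theta_k\langle\Omega,e_h^f\rangle\le(8+7+5)\,L_k/m,
\]
which is the inequality in (ii).

\smallskip\noindent\emph{Union bound.} An array has at most $kI^2/2$ entries, and $|\cG|\le(2n)^2$. For a given $k$, there are thus at most $2HI|\cF|^I(2n)^{kI^2}$ events of the types \eqref{eq:upper} and \eqref{eq:lower}. As $HI\le n$ and $I\ge2$, the total probability of failure is at most
\[
2n\alpha\sum_{k\ge1}(2n)^{-4k}\le\alpha/2 .
\]
This proves (i) and (ii). Claim (iii) concerns at most $(I+1)|\cF|$ averages of $m$ independent variables in $[0,1]$. By Hoeffding's inequality, it fails with probability at most $2(I+1)|\cF|e^{-2L_1}\le\alpha/2$.
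\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed} and Corollary \ref{cor}}
We first consider an arbitrary set $\Lambda$, and work on the event of Proposition~\ref{prop:variance}. Let $x=\sqrt{L_1/m}$, and note that $x\ge n^{-1/2}$.

By (i), the function $g$ is accepted in every round. Hence every $f_i$ passes all the comparisons and satisfies $\hat V(f_i)\ge\hat V(g)$. By (iii) and \textbf{RA},
\begin{equation}\label{eq:optimism}
\E V_{f_i}(s_1)\ge\E V_g(s_1)-2x\ge J^*-3x .
\end{equation}

Let $k\in\Lambda$, and let $d$ and $\tau$ satisfy \eqref{eq:tau}. Apply Proposition~\ref{prop:bias} to the selected sequence, and let $i$ be the index it provides. Since $\Delta_i^k(f_i)\le\delta_k$, claim (ii) gives, for every $h$,
\[
\E^{\pi_{f_i}}e_h^{f_i}\le2\sqrt C(2\tau)^k+10B_k\sqrt{L_k/m}.
\]
We sum over $h$ and use \eqref{eq:telescope} and \eqref{eq:optimism}. By (iii), the final choice among the $I$ policies loses at most $2x$. As $B_k\ge10$, we have $5x\le HB_k\sqrt{L_k/m}$. Altogether,
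\begin{equation}\label{eq:oracle}
J^*-J(\hat\pi_\Lambda)\le2H\sqrt C\,(2\tau)^k+11HB_k\sqrt{L_k/m}.
\end{equation}

For Theorem~\ref{thm:fixed}, take $\Lambda=\{k\}$, $d=0$ and $\tau^2=13kHAC/I$. Condition \eqref{eq:tau} holds because $\kappa_0\le AC$ and $I\le n$. The choices of $I$ and $m$ make each term of \eqref{eq:oracle} at most $\varepsilon/2$. The integer $m$ exists because $L_k$ grows only logarithmically with $m$. By minimality, $m\le968H^2B_k^2L_k/\varepsilon^2$, and $n\le2IHm$ gives the bound on $n$.

For Corollary~\ref{cor}, put $u=\log(4H\sqrt C/\varepsilon)$ and $a=\log(25A)$. Then
\[
B_k^2=Ae^{ka},\qquad I\le53\,kHACe^{2u/k},\qquad L_k\le I\log(|\cF|/\alpha)+2kI^2\log(2n).
\]
Hence, for a universal constant $c_0$,
\[
\frac n{\log(2n)}\le c_0\,k^4A^4C^3H^6\,e^{ka+6u/k}\,\frac{\log(2|\cF|/\alpha)}{\varepsilon^2}.
\]
Taking $k=6$ gives the first bound. For $k=\lceil\sqrt{6u/a}\rceil$, we have $ka+6u/k\le a+2\sqrt{6au}\le a+5\sqrt{au}$, which gives \eqref{eq:main}. \qed

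\subsection{Proof of Theorem \ref{thm:erc}}
The event of Proposition~\ref{prop:variance} does not depend on $k$, $d$ or $\tau$, and the rule uses neither $d$ nor $\tau$. With $\Lambda=\{1,2,\dots\}$, inequality \eqref{eq:oracle} therefore holds on this event for all $(k,d,\tau)$ satisfying \eqref{eq:tau}. It remains to take the smallest admissible $\tau$, and then the infimum over $k$ and $d$. \qed

\section{Appendix}\label{sec:appendix}

The first lemma describes the effect of reweighting one action.

\begin{lemma}\label{lem:weights}
Let $\omega$ be a weight at step $t\le H$ and let $f\in\cF$. Then $\|\Gamma_t^f\omega\|=\sqrt A\,\|\omega\|$. For every bounded measurable function $Z$ of $(s_t,a_t,r_t,s_{t+1})$,
\[
\langle\Gamma_t^f\omega,Z\rangle=\int\E\big[Z\mid s_t=s,\,a_t=\pi_f(s)\big]\ \nu(\omega)(ds).
\]
In particular, $\nu(\Gamma_t^f\omega)=\int P_t(\cdot|s,\pi_f(s))\,\nu(\omega)(ds)$ when $t<H$.
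\end{lemma}

\begin{proof}
If $\omega_\beta\ne0$, the switching time of $\beta$ is at most $t$. In that batch, $a_t$ is uniform and independent of $(\omega_\beta,s_t)$. The factor $A\one\{a_t=\pi_f(s_t)\}$ then has conditional mean $1$ and conditional second moment $A$. The claims follow from the Markov property, after summing over $\beta$.
\end{proof}

The second lemma is a regression statement with two constraints. The first constraint makes the bias contract. The second keeps the norm of the correction bounded by a universal constant, and not by a power of the number of regressors. Such a power would be paid at each step of the window and would cancel the gain.

\begin{lemma}\label{lem:regression}
Let $K$ be a Hilbert--Schmidt operator with $\|K\|_{\rm op}^2\le AC$ and $\sum_{q>d}\sigma_q(K)^2\le\kappa$. Let $\tau\ge\sqrt{AC}/n$ and $G\subset\{1,\dots,I\}$, where $2\le I\le n$. For $j\in G$, let $y_j$ be in the unit ball of the domain of $K$, and let $v_j$ be in the unit ball of another Hilbert space. Then all but at most $18d\log n+6\kappa/\tau^2$ indices $j\in G$ admit coefficients $c^{j'}\in\cG$, for $j'\in G$ with $j'<j$, such that
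\[
\Big\|K\Big(y_j-\sum_{j'}c^{j'}y_{j'}\Big)\Big\|\le2\tau,\qquad\Big\|\sum_{j'}c^{j'}v_{j'}\Big\|\le4 .
\]
\end{lemma}

\begin{proof}
Keep only the indices that admit no such coefficients, and relabel them $1,\dots,M$ in increasing order. We may assume $M\ge1$. For $j\le M$ and $c\in\mathbb R^{j-1}$, set
\[
\Psi_j(c)=|c|^2+\frac1{\tau^2}\Big\|K\Big(y_j-\sum_{j'<j}c^{j'}y_{j'}\Big)\Big\|^2+\frac14\Big\|v_j-\sum_{j'<j}c^{j'}v_{j'}\Big\|^2 .
\]

We claim that $\min_c\Psi_j(c)>1$. Otherwise, some $c$ has entries in $[-1,1]$, a first residual of norm at most $\tau$, and $\|\sum c^{j'}v_{j'}\|\le3$. Rounding its entries to $\cG$ changes $c$ by at most $I/n^2\le1/n$ in $\ell_1$ norm. The first residual is then at most $\tau+\sqrt{AC}/n\le2\tau$, and the norm of the combination of the $v_{j'}$ is at most $4$. This contradicts the choice of $j$.

Let $(u_j)$ be the canonical basis of $\mathbb R^M$, and consider the vectors $(u_j,\,Ky_j/\tau,\,v_j/2)$ in the direct sum of the three spaces. The squared distance from the $j$th vector to the span of the previous ones is $1+\min_c\Psi_j(c)>2$. Their Gram determinant therefore exceeds $2^M$.

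Their Gram matrix is $\mathrm{Id}+N_1+N_2$, where $N_1$ and $N_2$ are the Gram matrices of $(Ky_j/\tau)$ and $(v_j/2)$. By concavity of $\log\det$, and since $\mathrm{Id}+N_1\succeq\mathrm{Id}$,
\[
M\log2\le\log\det(\mathrm{Id}+N_1)+\operatorname{tr}N_2\le\sum_q\log\Big(1+\frac{\sigma_q(KY)^2}{\tau^2}\Big)+\frac M4 ,
\]
where $Y$ is the operator that sends $u_j$ to $y_j$. Note that $\|Y\|_{\rm HS}^2\le M\le n$.

Each of the first $d$ terms of the sum is at most $\log(1+n^3)\le4\log n$. For the other terms, we use $\log(1+x^2)\le x$ for $x\ge0$. Let $K^{(d)}$ be the truncation of $K$ to its $d$ largest singular values. Since $K^{(d)}Y$ has rank at most $d$, Weyl's inequality and the Cauchy--Schwarz inequality for Schatten norms give
\[
\sum_{q>d}\sigma_q(KY)\le\sum_{q\geq1}\sigma_q\big((K-K^{(d)})Y\big)\le\|K-K^{(d)}\|_{\rm HS}\|Y\|_{\rm HS}\le\sqrt{\kappa M}.
\]
Consequently,
\[
\Big(\log2-\frac14\Big)M\le4d\log n+\frac{\sqrt{\kappa M}}\tau\le4d\log n+0.22\,M+\frac\kappa{0.88\,\tau^2}.
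\]
As $\log2-0.47>0.223$, we obtain $M\le18d\log n+6\kappa/\tau^2$.
\end{proof}

\end{document}
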